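\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\XX}{\mathcal{X}}
\newcommand{\XB}{\overline{\mathcal{X}}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title{Extension for multiples of the twisted canonical bundle with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $\pi:\XX\to\Delta$ be a smooth K\"ahler family, that is, a proper submersion from a K\"ahler manifold onto the unit disc, with central fiber $X$. Let $L$ be a line bundle on $\XX$ with a singular metric $h$, subject to two conditions:
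\begin{description}
\item[(i)] the curvature current of $h$ is semipositive;
\item[(ii)] the local weights of $h$ are not identically $-\infty$ on any open subset of $X$.
\end{description}
Claudon \cite{Cl} proved that every section of $m(K_X+L)$ extends to $\XX$ when $\pi$ is projective and the multiplier ideal $\II(h|_X)$ is trivial. We remove both assumptions, and give a sharp bound on the vanishing that the singularities of $h$ require of a section.

A \emph{divisor over} $X$ is a prime divisor $E$ on a smooth modification $\mu:S\to X$. We write $k_E$ for the order of the Jacobian of $\mu$ along $E$, and $\ord_E(s)$ for the order of $\mu^*s$ as a section of the pulled-back line bundle. We write $\nu_E(h)$ for the generic Lelong number along $E$ of the weights of $\mu^*(h|_X)$, normalized by $\nu_E(\log|G|^2)=\ord_E(G)$.

\begin{thm}\label{main}
Let $\XX\to\Delta$ be a smooth K\"ahler family, let $(L,h)$ satisfy (i) and (ii), and let $s\in H^0(X,m(K_X+L))$, $m\geq1$. Assume that for some $\eps>0$
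\begin{equation}\tag{$*$}
\ord_E(s)\geq m\big(\fl{(1+\eps)\nu_E(h)}-k_E\big)\quad\text{for every divisor $E$ over $X$.}
\end{equation}
Then $s$ has an extension $\tilde s\in H^0(\XX,m(K_\XX+L))$ such that
\begin{equation}\label{est}
\frac1\pi\int_\Delta\Big(\int_{\XX_t}|\tilde s|_h^{2/m}\Big)\,dA(t)\leq\int_X|s|_h^{2/m}<\infty .
\end{equation}
\end{thm}

Here $K_\XX$ is identified with $K_{\XX/\Delta}$ by means of $dt$, and $dA$ is the area measure. The constant in \eqref{est} is optimal, as product families show. Condition $(*)$ need not be necessary in a given family. However, as a function of $m$, $\nu_E$ and $k_E$, its right-hand side cannot be lowered.

\begin{thm}\label{sharp}
Let $m\geq2$ and $k\geq0$ be integers and let $\nu\geq k+1$ be real. There are a smooth projective family, a pair $(L,h)$ satisfying (i) and (ii), and a divisor $E_0$ over $X$ with $k_{E_0}=k$ and $\nu_{E_0}(h)=\nu$, such that for $s\in H^0(X,m(K_X+L))$
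\[
s\text{ extends}\iff s\text{ satisfies }(*)\iff \ord_{E_0}(s)\geq m(\fl\nu-k).
\]
Some section has order exactly $m(\fl\nu-k)-1$ along $E_0$. If $\nu$ is an integer, this section has finite $L^{2/m}$ norm and satisfies $(*)$ for all $E\neq E_0$.
\end{thm}

Two earlier results are closest to Theorem \ref{main}. For projective families, Berndtsson and P\u aun \cite[Theorem 0.1]{BP} extend the sections lying in the integral closure of $\II(h|_X)^m$. They also observe that $L^{2/m}$ integrability alone is insufficient and that the optimal condition is unclear. For K\"ahler families, Li, P\u aun, Wang and Zhou \cite{LPWZ} proved the invariance of plurigenera. Qing, Zhou and Zhu \cite{QZZ} then extended the sections of $(mK_X+L_1+\dots+L_m)\otimes\II(h_1|_X)$ when the other $m-1$ multiplier ideals are trivial, which includes the K\"ahler version of \cite{Cl}. Over a disc, both extension theorems follow from Theorem \ref{multi}, the multiply twisted form of Theorem \ref{main}. Condition $(*)$ is strictly weaker than theirs, already for a cuspidal curve on a projective surface (Section 4).

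\medskip

The proof follows the induction of Siu and P\u aun \cite{Siu,Pa} used in \cite{Cl}. On a blow-up of $X$, condition $(*)$ lets us write $s$ locally as a product of $m$ square integrable forms, and each step of the induction uses one factor. Having no ample line bundle, we extend plurisubharmonic (psh) functions instead of sections. As in \cite{QZZ}, we first allow a small loss of positivity, and then remove it by comparing Monge--Amp\`ere masses. Our tool for both stages is the positivity theorem for K\"ahler--Einstein potentials of \cite{LPWZ}, in place of the analytic discs of \cite{QZZ}.

Two devices make the induction work. We apply the positivity theorem with auxiliary parameters and restrict to a diagonal, which produces the term $k_E$. We then pass to a projective bundle built from $L$, which produces the integer part. For projective families there is a shorter argument, independent of the preprint \cite{LPWZ}; it is given in Section 4.

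\section{Preliminaries}

We may assume that the fibers are connected, of dimension $n\geq1$. By Montel's theorem it suffices to prove \eqref{est} over smaller discs. After rescaling, all data are thus defined near $\XB=\pi^{-1}(\overline\Delta)$.

We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and $\II(u)$ consists of the germs $G$ with $|G|^2e^{-u}$ integrable. For an ideal $\mathfrak a$ with local generators $G_i$, put $|\mathfrak a|^2=\sum|G_i|^2$. A \emph{form} is a smooth closed real $(1,1)$-form. Fix a K\"ahler form $\omega$, and let $\kappa$ be the curvature of the metric it induces on $K_{\XX/\Delta}$.

Let $\PSH(\alpha)$ be the set of $\alpha$-psh functions $u\not\equiv-\infty$ defined near $\XB$. We call $u$ \emph{strict} if $\alpha+dd^cu\geq c\omega$ for some $c>0$. We call it \emph{tame} if $e^u$ is continuous and $u$ is finite outside a proper analytic subset. The \emph{mass} of $u$ on a fiber is the integral of the non-pluripolar product $\langle(\alpha+dd^cu)^n\rangle$ over that fiber. Set
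\[
\VV(\alpha)=\sup_{u\in\PSH(\alpha)}\ \operatorname*{ess\,sup}_{t\in\Delta}\ (\text{mass of $u$ on $\XX_t$}).
\]
If $\alpha\leq C\omega$, then $\VV(\alpha)\leq C^n\int_X\omega^n$.

The two main external results are the following.

\begin{thm}[Ohsawa--Takegoshi theorem, as in \cite{Cao,ZZ}]\label{OT}
Let $(F,h_F)$ satisfy (i) and (ii). Every square integrable section of $K_X+F$ has an extension to $\XX$ satisfying \eqref{est} with $m=1$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{LPWZ}}]\label{KE}
Let $Y\to\Delta$ be a smooth family with a K\"ahler form $\beta$ on $Y$. Let $\kappa_\beta$ be the curvature induced by $\beta$ on $K_{Y/\Delta}$, and assume that $\kappa_\beta+\beta$ is big on every fiber. Let $\phi_t$ be the solution with full mass of
$\langle(\kappa_\beta+\beta+dd^c\phi_t)^n\rangle=e^{\phi_t}\beta^n$ on $Y_t$. Then the $\phi_t$ form a $(\kappa_\beta+\beta)$-psh function on $Y$.
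\end{thm}

Besides Bedford--Taylor theory, we use the following facts.
\begin{description}
\item[(A)] \cite{De,DP} On relatively compact sets, an $\alpha$-psh function $u$ is a decreasing limit of $(\alpha+\eps_j\omega)$-psh functions with \emph{analytic singularities}, where $\eps_j\to0$. Such a function equals $\frac1k\log|\mathfrak a|^2+O(1)$ for an ideal $\mathfrak a$ and an integer $k$, and is smooth off its poles. On a log resolution, its curvature current is a divisor plus a smooth form. Moreover $u\leq\log|\II(u)|^2+O(1)$ locally.
\item[(B)] \cite{GZ,Lem} If psh functions $u_j$ increase almost everywhere to a psh function $u$, then $\II(u)_x=\bigcup_j\II(u_j)_x$ for all $x$.
\item[(C)] On a compact K\"ahler manifold, a less singular $\alpha$-psh function has at least as much mass \cite{WN1}. A class carrying a function of positive mass is big, and the solution $\phi_t$ in Theorem \ref{KE} dominates every subsolution \cite{BEGZ}. If $u\leq0$ is $\alpha$-psh, its mass is at least $\int_{\{u=0\}}\alpha^n$ \cite{DNT}.
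\item[(D)] \cite{Po} If $a,b$ are nef classes on a compact K\"ahler $n$-fold and $a^n>na^{n-1}b$, then $a-b$ is big.
\item[(E)] (Yau, Ko\l odziej; see \cite[Appendix B]{BBEGZ}.) Let $\omega'$ be a K\"ahler form on a compact manifold. Consider a measure of total mass $\int\omega'^n$ which is a smooth volume form times $\prod|\sigma_i|^{2c_i}$, where $c_i>-1$ and the $\sigma_i$ define a simple normal crossing divisor. It is the Monge--Amp\`ere measure of a bounded $\omega'$-psh function, smooth off that divisor.
\end{description}

A \emph{model} is a composition $\mu:S\to X$ of blow-ups with smooth centers, together with a nonempty simple normal crossing divisor $D=\bigcup\{\sigma_i=0\}$ containing the exceptional locus. We identify $S\setminus D$ with $X\setminus\mu(D)$. A \emph{model function} is the sum of $\sum a_i\log|\sigma_i|^2$, with $a_i\in\mathbb R$, and a smooth function on $S$. It is \emph{integral} if all $a_i$ are integers. Finitely many model functions can always be put on a common model.

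On each model we fix a model function $\rho\leq0$, with all coefficients positive, such that $\omega+dd^c\rho$ extends from $S\setminus D$ to a K\"ahler form $\omega_S$ on $S$. We put $J=\log(\mu^*\omega^n/\omega_S^n)$. This is a model function with coefficients $k_E$.

We need a uniform version of Demailly's regularization \cite{De}.

\begin{lem}\label{reg}
There is $C_0$, depending only on $(\XX,\omega)$, with the following property. Let $u\in\PSH(\alpha)$, and let $r>0$ be small in terms of the domain of $u$. Then there is $u'\in\PSH(\alpha+C_0\omega)$ with $u'\geq u$ such that:
\begin{description}
\item[(a)] $u'|_X\geq\log|\II(u|_X)|^2-O(1)$;
\item[(b)] if $u\leq M$ on $\{|t|\leq10r\}$, then on $\{|t|\leq r\}$ the function $e^{u'}$ is bounded and is Lipschitz for $\omega_r=\omega+dd^c|t/r|^2$, with constants depending only on $M$ and $\alpha$.
\end{description}
\end{lem}

\begin{proof}
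Start from finitely many charts $(z,t)$ and rescale $t$. This gives charts $x_i=(z,(t-t_i)/r)$, defined near the closures of the balls $U_i=\{|x_i|<4\}$, such that the balls $\{|x_i|<1\}$ cover $\XB$. Their Euclidean metrics are uniformly comparable with $\omega_r$. Let $g_i$ be a potential of $\alpha$ on the original chart, and put
\[
B_i=e^{-g_i}\sup\Big\{|G|^2:\ G\in\OO(U_i),\ \int_{U_i}|G|^2e^{-g_i-u}\omega_r^{n+1}\leq1\Big\}.
\]
At a point $y$ where $|x_i|,|x_j|\leq3$ we have $B_j\leq CB_i$, with $C$ independent of $\alpha,u,r$. Indeed, on a ball of fixed radius about $y$ we can write $g_i-g_j=2\operatorname{Re}H$ with $H$ holomorphic. Cut off $Ge^H$ there, and correct it by H\"ormander's estimate on $U_i$ with the extra weight $|x_i|^2+(n+1)\log|x_i-x_i(y)|^2$.

Hence, for a large uniform constant $C'$, the indices with $|x_i|\geq2$ do not contribute to
\[
u'=\max_{|x_i|<3}\big(\log B_i-C'|x_i|^2\big)+C''(1+|t/r|^2).
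\]
For $C''$ large, $u'$ is $(\alpha+C_0\omega)$-psh. The local Ohsawa--Takegoshi theorem gives $u'\geq u$ when applied to points, and gives (a) when applied to generators of $\II(u|_X)$. The mean value and Cauchy inequalities give (b).
\end{proof}

Let $f$ be a quasi-psh model function. There is $N$, depending only on the model, such that every $G\in\II(pf+N\rho)$ satisfies $|G|^2=O(e^{pf})$, for all $p>0$. This is seen by comparing orders along $D$. If $e^{p(f-\Phi)}\in L^1(X)$, it follows that $\II(pf+N\rho)\subset\II(p\Phi|_X)$. Applying Lemma \ref{reg}(a) to $p\Phi$, and then (A), we obtain:
\begin{equation}\label{att}
\begin{gathered}
\text{if $\Phi\in\PSH(\alpha)$ and $e^{p(f-\Phi)}\in L^1(X)$, there is $\Phi'\in\PSH(\alpha+\tfrac{C_1}{p}\omega)$}\\
\text{with analytic singularities and $\Phi'|_X\geq f+\tfrac{C_1}{p}\rho$.}
\end{gathered}
\end{equation}
The constant $C_1$ does not depend on $\alpha,\Phi,f,p$.

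Finally, let $f$ be a model function which is $\alpha$-psh on $X$. We say that $(\alpha,f)$ is \emph{almost extendable} if for every $p\geq1$ there is $\Phi\in\PSH(\alpha+\omega/p)$ with $e^{p(f-\Phi)}\in L^1(X)$.

\section{Proof of the theorem}

We deduce Theorem \ref{main} from a statement in which the $m$ twisting bundles may differ.

\begin{prop}\label{key}
Let $(L_j,h_j)_{1\leq j\leq m}$ satisfy (i) and (ii), and let $s$ be a section of $mK_X+\sum L_j$. Assume that for some integer $p\geq2$ and all divisors $E$ over $X$,
\begin{equation}\label{cond}
\ord_E(s)\geq\sum_{j=1}^m\Big(\fl{\nu_E(h_j)+\tfrac{k_E+1}{p}}-k_E\Big).
\end{equation}
Then $s$ has an extension satisfying \eqref{est}, with norms taken for $h_1\otimes\dots\otimes h_m$.
\end{prop}

\subsection{K\"ahler--Einstein potentials with parameters}

Let $W$ be a closed ball, possibly reduced to a point. We work near $\XB\times W$, viewed as a family with fiber $\XX_t$ over $y=(t,w)$. A subscript $w$ denotes restriction to that parameter value. Fix $\tau>0$, a form $\alpha$ and an $\alpha$-psh function $\Phi$, and put $\alpha'=\alpha+\tau\kappa$. A \emph{subsolution} on a fiber is an $\alpha'$-psh function $b\leq\Phi+O(1)$ such that
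\begin{equation}\label{sub}
\langle(\alpha'+dd^cb)^n\rangle\geq e^{(b-\Phi)/\tau}\omega^n .
\end{equation}

Call $\Phi$ \emph{regular} if two conditions hold on some smooth modification $Y$ of the total space. First, $\alpha+dd^c\Phi$ pulls back to an effective divisor plus a K\"ahler form $\beta$. Second, $\beta+\tau K_{Y_y}$ is big for general $y$, meaning outside a proper analytic subset.

In that case let $\phi'$ be the fiberwise solution of Theorem \ref{KE} for the form $\beta/\tau$, and set
\[
\phi=\Phi+\tau\phi'+\tau\log(\beta^n/\omega^n),
\]
the quotient being taken on the fibers. On a Zariski open set,
$\alpha'+dd^c\phi=\tau(\kappa_\beta+\beta/\tau+dd^c\phi')$.
On a general fiber $\phi$ is locally bounded above outside codimension two, so it is $\alpha'$-psh, and it satisfies \eqref{sub} with equality. The same change of variables turns any subsolution into a function bounded above on $Y_y$. By (C), $\phi$ therefore dominates all subsolutions on general fibers.

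The mass of $\phi$ is bounded, so the fiber integrals of $e^{\phi/\tau}$ are bounded. By the mean value inequality $\phi$ is bounded above. On a Zariski open set, Theorem \ref{KE}, applied over discs in the base, shows that $\phi$ is $\alpha'$-subharmonic on all complex lines of the charts $(z,t,w)$. By Lelong's theorem \cite{Le}, these two properties imply upper semicontinuity. Thus $\phi$ extends to an $\alpha'$-psh function on the total space.

\begin{lem}\label{big}
Given $C,v>0$, there is $\tau_0>0$ with the following property. Suppose that $\alpha\leq C\omega$, and that $\Phi\in\PSH(\alpha)$ is strict, has analytic singularities and has mass at least $v$ on $X$. Then $\PSH(\alpha+\tau_0\kappa)\neq\emptyset$.
\end{lem}

\begin{proof}
Let $\beta$ be the smooth part of $\alpha+dd^c\Phi$ on a log resolution $Y$. On general fibers, $\int\beta^n$ is constant, and it is at least $v$ by Fatou's lemma. Also $\int\beta^{n-1}\wedge\omega\leq C^{n-1}\int\omega^n$, since $C\omega-\beta$ is pseudoeffective. A small perturbation of $\Phi$ along the exceptional divisors makes $\beta$ K\"ahler and changes these numbers arbitrarily little.

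Choose $C'>0$ with $\kappa\geq-C'\omega$. By (D), $\beta-C'\tau_0\omega$ is big on general fibers for some $\tau_0=\tau_0(C,v)$, and hence so is $\beta+\tau_0K_{Y_t}$. So $\Phi$ is regular for $\tau=\tau_0$, and $\phi$ is the required function.
\end{proof}

\begin{lem}\label{solve}
Let $\Phi$ be tame and $\alpha$-psh near $\XB\times W$. Let $\Psi\in\PSH(\alpha')$ be tame and strict, with $\Psi\leq\Phi$ and $\Psi|_X\not\equiv-\infty$. Then there is an $\alpha'$-psh function $\phi$ near $\XB\times W$ such that, for all $w\in W$:
\begin{description}
\item[(a)] $\int_{\XX_t}e^{(\phi_w-\Phi_w)/\tau}\omega^n\leq\VV(\alpha'+\delta\omega)$ for all $\delta>0$ and all $t\in\Delta$ with $\Psi|_{\XX_t}\not\equiv-\infty$.
\item[(b)] Let $\Omega\subset X$ be a Zariski open set on which $\Psi$ is finite. Let $b\in C^\infty(\Omega)$ satisfy $\alpha'+dd^cb>0$ and \eqref{sub} for $\Phi_w$. If $b-\Psi\to-\infty$ at $\partial\Omega$, then $\phi_w\geq b$ on $\Omega$.
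\end{description}
\end{lem}

\begin{proof}
Put $\hat\omega=\omega+dd^c|w|^2$, and take $(\alpha+\eps_j\hat\omega)$-psh functions $\Phi_j\downarrow\Phi$ as in (A). Choose $\rho_j\leq0$ such that $\hat\omega+dd^c\rho_j$ is an effective divisor plus a K\"ahler form on a log resolution of $\Phi_j$. Choose $\eta_j\downarrow0$ so that $\eta_j\rho_j\to0$ almost everywhere.

For $R$ large, $\Psi-R$ is a subsolution on general fibers. If $B$ is a subsolution for $(\alpha,\Phi)$, then $B+\eta_j\rho_j$ is one for $(\alpha+(\eps_j+\eta_j)\hat\omega,\ \Phi_j+\eta_j\rho_j)$. A subsolution has positive mass, so $\Phi_j+\eta_j\rho_j$ is regular by (C). The corresponding solutions $\phi_j$ are uniformly bounded above and dominate $B+\eta_j\rho_j$. A subsequence converges in $L^1_{loc}$ and almost everywhere to an $\alpha'$-psh function $\phi$.

Fatou's lemma gives (a) for almost every $(t,w)$. To get it at a given $(t,w)$, use a partition of unity on the open set where $\Psi$ is finite, on which $\Phi$ is finite and continuous. Then apply the submean inequality in the variables $(t,w)$ on shrinking balls.

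For (b), let $\mathbf r:\XX\to X$ be a smooth retraction and let $\eta>0$. Take $\Omega'\Subset\Omega$ so large that $b<\Psi-R-1$ on $\Omega\setminus\Omega'$. Define
\[
B=\max(b\circ\mathbf r-\eta,\ \Psi-R)\ \text{ on }\mathbf r^{-1}(\Omega'),\qquad B=\Psi-R\ \text{ elsewhere}.
\]
By continuity, $B$ is a subsolution on all fibers near $(0,w)$. Hence $\phi\geq b\circ\mathbf r-\eta$ almost everywhere near $\Omega'\times\{w\}$, and so everywhere there, by upper semicontinuity. Let $\eta\to0$ and $\Omega'\uparrow\Omega$.
\end{proof}

\subsection{The inductive step}

The next lemma turns a lower bound on $X$ into an exact extension. The gluing is of the kind used in \cite{CT}.

\begin{lem}\label{cusp}
Let $F=f+\chi$, where $f$ is a model function and $\chi$ is smooth near $S\times W$. Assume that $\alpha+dd^cF$ extends from $(S\setminus D)\times W$ to a K\"ahler form near $S\times W$. Let $\Phi\in\PSH(\alpha)$ have analytic singularities, with $\Phi|_X\geq f-c\rho$ for some $c>0$. Then $F$ is the restriction of a tame $\alpha$-psh function $\tilde F$ defined near $\XB\times W$.
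\end{lem}

\begin{proof}
Put $d=e^{\rho\circ\mathbf r}$. In charts of $X$, the first and second derivatives of $F$ are $O(e^{-q\rho})$ for some $q$. Consider the complex Hessian of $F\circ\mathbf r$ in a chart $(z,t,w)$. Its $(z,w)$-block differs from the Hessian of $F$ at the retracted point by $O(|t|d^{-q})$, and its other entries are $O(d^{-q})$. Since $\partial_t\partial_{\bar t}|t|=1/(4|t|)$, the function $F\circ\mathbf r+|t|$ is $\alpha$-psh on $\mathcal N=\{|t|<\delta d^{2q}\}$ for small $\delta$.

Let $\mathfrak a$ be the ideal of $\Phi$. For $q$ large we have $|\mathfrak a|\circ\mathbf r\geq d^q/C$, while $|\mathfrak a|-|\mathfrak a|\circ\mathbf r=O(|t|)$. So $\Phi=\Phi\circ\mathbf r+O(1)$ on $\mathcal N$ if $\delta$ is small. On the part of $\mathcal N$ where $|t|\geq\delta d^{2q}/2$ we then have, for $R$ large,
\[
F\circ\mathbf r+|t|\leq\Phi+c\log d+C\leq\Phi+\tfrac{c}{4q}\log|t|^2+R .
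\]
Let $\tilde F$ be the maximum of the first and last members on $\mathcal N$, and the last member elsewhere. It is $\alpha$-psh off $\mu(D)\times W$, and it tends to $-\infty$ along that set.
\end{proof}

\begin{prop}\label{step1}
Let $\gamma$ be a form, $\varphi\in\PSH(\gamma)$ and $\alpha_1=\alpha_0+\kappa+\gamma$. Let $f_0,f_1$ be model functions, with $f_i$ being $\alpha_i$-psh on $X$. Assume that on some common model
\begin{equation}\label{bdd}
f_1-f_0+J\leq\varphi+O(1).
\end{equation}
If $(\alpha_0,f_0)$ is almost extendable, so is $(\alpha_1,f_1)$.
\end{prop}

\begin{proof}
Fix $\delta>0$ and replace $(\alpha_i,f_i)$ by $(\alpha_i+\delta\omega,f_i+\delta\rho)$. Define $(\alpha_\lambda,f_\lambda)$ by affine interpolation. For $0\leq\lambda\leq1$, the form $\alpha_\lambda+dd^cf_\lambda$ extends from $S\setminus D$ to a K\"ahler form $\omega_\lambda$ on $S$.

Let $I$ be the set of $\lambda\in[0,1]$ for which there is a strict $\Phi_\lambda\in\PSH(\alpha_\lambda)$ with $\Phi_\lambda|_X\geq f_\lambda-c\rho$ for some $c>0$. By (A) we may take $\Phi_\lambda$ with analytic singularities. The set $I$ is an interval, and $0\in I$ by \eqref{att}. It suffices to prove that $\lambda_*=\sup I$ equals $1$, since we can then take $1-\lambda$ and $\delta$ arbitrarily small. Suppose that $\lambda_*<1$.

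\medskip
\noindent\textbf{Step 1: a reference function.}
For $\lambda\in I$, the mass of $\Phi_\lambda$ on $X$ is at least $\int_S\omega_\lambda^n$, which is bounded below. Apply Lemma \ref{big} and add $\tau_0\varphi$. This shows that $\PSH(\alpha_{\lambda+\tau_0})\neq\emptyset$, and we can arrange $\lambda+\tau_0>\lambda_*$. A convex combination with $\Phi_0$ is a strict element of $\PSH(\alpha_{\lambda_*})$.

Regularize it, subtract the appropriate multiple of $\log|t|^2$, and regularize again. We get a strict $\Psi_*\in\PSH(\alpha_{\lambda_*})$ with analytic singularities, $\Psi_*\leq0$ and $\Psi_*|_X\not\equiv-\infty$. Fix $A>0$ such that $A(\alpha_\lambda+dd^c\Psi_*)+\kappa\geq\omega$ for all $\lambda$ near $\lambda_*$.

Let $\Omega\subset S\setminus D$ be the set where $\Psi_*$ is finite. From a high power of the ideal of $S\setminus\Omega$, construct a quasi-psh function $\ell$ on $S$ such that $e^\ell$ is smooth, $\ell$ is finite on $\Omega$, and $\ell-J-A\Psi_*\to-\infty$ at $\partial\Omega$. The functions $\ell_k=\ell-\log(e^\ell+1/k)$ are quasi-psh and negative, and they tend to $0$ on $\Omega$.

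\medskip
\noindent\textbf{Step 2: going beyond $\lambda_*$ near a point of $S$.}
We claim that every $x\in S$ has a neighborhood $U$, with an equation $\zeta$ of $D\cap U$, for which the following holds. There are an integer $N\geq1$, numbers $\lambda_k\in(\lambda_*,1]$, functions $\Theta_k\in\PSH(\alpha_{\lambda_k})$, and psh functions $u_k$ on $U$ uniformly bounded above, such that on $U$
\begin{gather}
\liminf_k u_k\geq N\log|\zeta|^2-C\quad\text{almost everywhere},\label{c1}\\
\Theta_k\geq f_{\lambda_k}+2(\lambda_k-\lambda_*)\min(0,u_k-N\log|\zeta|^2)-C_k.\label{c2}
\end{gather}
In this step, constants written $C$ do not depend on $k$.

Choose coordinates $|z|\leq1$ centered at $x$, in which $\zeta$ is a product of coordinates (possibly empty). We can arrange that $\omega_{\lambda_*}=dd^cG$ with $G(0)=0$ and $G\geq c|z|^2$. Let $W$ be the closed unit ball of $\mathbb C^n$. For small $\eta>0$, a regularized maximum of $G$ and $\eta(1+|z-w|^2)$ equals $G$ near $|z|=1$, and equals the second function near $z=0$. Write it as $G+\chi$, and extend $\chi$ by zero to $S\times W$. The form $\omega_{\lambda_*}+dd^c\chi$ has three properties:
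\begin{itemize}
\item it is semipositive near $S\times W$;
\item it is at least $2c_1\omega_S$ on each $S\times\{w\}$, for some $c_1>0$;
\item for $z$ near $0$, it vanishes on each diagonal $\{w=z-a\}$.
\end{itemize}

Given $k$, choose $\tau>0$ small. Then choose $\lambda\in I$ with $\lambda_*-\lambda\leq\tau/2$, so close to $\lambda_*$ that Lemma \ref{cusp} applies to $\alpha_\lambda$, $\Phi_\lambda$ and
\[
F=f_\lambda+\chi+\tau|w|^2 .
\]
Let $\tilde F$ be the extension, and put
\[
\Psi=(1-A\tau)\tilde F(\cdot,0)+A\tau\Psi_*-R,\qquad\Phi=\max(\tilde F,\Psi).
\]
The function $\Psi$ is $\alpha_\lambda$-psh, and it is strict for $\alpha'=\alpha_\lambda+\tau\kappa$. For $R$ large we have $F\leq\Phi\leq F-C\tau\rho$ on $X\times W$. Let $\phi$ be given by Lemma \ref{solve}.

To bound $\phi$ from below, put $b=F_w+\tau(\ell_k-J+n\log c_1)$. If $\tau$ is small in terms of $k$, then $\alpha'+dd^cb\geq c_1\omega_S$ on $\Omega$. Hence
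\[
(\alpha'+dd^cb)^n\geq c_1^ne^{-J}\omega^n\geq e^{(b-\Phi_w)/\tau}\omega^n .
\]
Moreover $b-\Psi\leq\tau(\ell-J-A\Psi_*)+O(1)$, which tends to $-\infty$ at $\partial\Omega$. Put $v=(\phi-F)/\tau+J$. The two parts of Lemma \ref{solve} give, for all $w\in W$,
\begin{equation}\label{v}
v_w\geq\ell_k+n\log c_1\ \text{ on }\Omega,\qquad\int_Se^{v_w+C\rho}\,\omega_S^n\leq C .
\end{equation}

Integrate the second inequality in $w$ and use Fubini's theorem. We find $a$ with $|a|<1/2$ such that $e^{v(z,z-a)}|\zeta|^{2N-2}$ has integral at most $C$ over a fixed neighborhood of $z=0$. The integer $N$ does not depend on $k$.

On this diagonal $\omega_{\lambda_*}+dd^c\chi$ vanishes, and $\omega_\lambda-\omega_{\lambda_*}=O(\tau)$. Therefore $dd^c(\phi-F)\geq-C\tau\,dd^c|z|^2$ on the diagonal, off $D$. It follows that
\[
u_k(z)=v(z,z-a)+N\log|\zeta|^2+C|z|^2
\]
is psh off $D$, for a constant $C$ independent of $\tau$. The mean value inequality on polydiscs avoiding $D$ gives $u_k\leq C$ on a fixed smaller neighborhood $U$. So $u_k$ extends across $D$, and \eqref{c1} follows from \eqref{v}.

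Finally, set $\lambda_k=\lambda+\tau$ and $\Theta_k=\max_{w\in W}\phi_w+\tau\varphi$. By \eqref{bdd},
\[
\Theta_k\geq f_{\lambda_k}+\tau(u_k-N\log|\zeta|^2)-C_k\quad\text{on }U.
\]
Since $\tau\leq2(\lambda_k-\lambda_*)$, this gives \eqref{c2}.

\medskip
\noindent\textbf{Step 3: the contradiction.}
Let $c>0$ satisfy $\alpha_0+dd^c\Phi_0\geq c\omega$ and $\Phi_0|_X\geq f_0-c\rho$. Fix an integer $q>8C_1/c$. By \eqref{c1} and (B), the function $|\zeta|^{2qN}e^{-q\max_{k\leq K}u_k}$ is integrable near $x$ for some $K$. Cover $S$ by finitely many such neighborhoods, and retain the finitely many pairs $(\lambda_k,\Theta_k)$ involved.

Take $\sigma>0$ smaller than all the $\lambda_k-\lambda_*$, and take $\lambda\in I$ with $\lambda\geq\lambda_*-\sigma$. Form the convex combination of $\Phi_\lambda$ and $\Theta_k$ that lies in $\PSH(\alpha_{\lambda_*+\sigma})$. The weight of $\Theta_k$ in it is at most $2\sigma/(\lambda_k-\lambda_*)$. By \eqref{c2}, the maximum $\Theta$ of these combinations satisfies
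\[
e^{p(f_{\lambda_*+\sigma}-\Theta)}\in L^1(X),\qquad p=\frac{q}{4\sigma}.
\]
Let $\Theta'$ be given by \eqref{att}, and put $\eta=2C_1/(cp)$, so that $\eta<\sigma$. The function $(1-\eta)\Theta'+\eta\Phi_0$ shows that $(1-\eta)(\lambda_*+\sigma)\in I$. This number exceeds $\lambda_*$, a contradiction.
\end{proof}

Condition \eqref{bdd} says that the volume form $e^{f_1-f_0-\varphi}\omega^n$ is bounded on $S$. When the data are integral, it is enough that it be integrable.

\begin{prop}\label{step2}
In Proposition \ref{step1}, suppose that $\gamma$ is the curvature form of a line bundle $L$ and that $g=f_1-f_0$ is integral. Then \eqref{bdd} may be replaced by $e^{g-\varphi}\in L^1(X)$.
\end{prop}

\begin{proof}
Locally on $S$, $e^{g+J}$ is comparable to $|G|^2$ with $G$ meromorphic, and integrability forces $G$ to be holomorphic. By (B), $e^{g-(1+1/r)\varphi}\in L^1(X)$ for some integer $r\geq1$.

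Let $P\to\XX$ be the bundle of lines in $L^{-1}\oplus\OO^r$, and let $H=\OO_P(1)$. It is a smooth K\"ahler family near $\overline\Delta$, and
\[
K_P+(r+1)H=K_\XX+L .
\]
The fiber coordinates are a section $y_0$ of $H-L$ and sections $y'=(y_1,\dots,y_r)$ of $H$. Fix $\delta>0$ and take $\varphi'\geq\varphi$ in $\PSH(\gamma+\delta\omega)$ with analytic singularities. Regard $\varphi'$ as a weight on $L$, and define a weight on $(r+1)H$ by
\[
\varphi_P=(r+1)\log\big(|y'|^2+|y_0|^2e^{\varphi'}\big).
\]
Its curvature is at least $-(r+1)\delta\omega$.

We check \eqref{bdd} for $\varphi_P$ on a log resolution of the central fiber $P_0$, by comparing coefficients. Let $E$ be a divisor over $P_0$. Put $e=\min_{i\geq1}\ord_E(y_i)$ and $\nu=\nu_E(\varphi')$, and consider the integer $N=\nu_E(g)+k_E+1-re$. The required inequality is
\[
N+re-1\geq(r+1)\min(e,\nu).
\]
By Fubini's theorem, $e^{g-(1+1/r)\varphi'}|y'|^{-2r'}$ is integrable on $P_0$ for every $r'<r$. Hence $N\geq(1+1/r)\nu$, with strict inequality if $e=0$. There are three cases.
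\begin{itemize}
\item If $N\geq e+1$, the left side is at least $(r+1)e$.
\item If $1\leq N\leq e$, it is at least $rN\geq(r+1)\nu$.
\item If $N=0$, then $\nu=0$ and $e\geq1$, so it is at least $0$.
\end{itemize}

By Proposition \ref{step1}, the pull-back of $(\alpha_1+(r+1)\delta\omega,f_1)$ is almost extendable on $P$, for every $\delta$. To descend, take maxima along the fibers of $P\to\XX$. Let $\omega_P$ be a K\"ahler form on $P$. Local trivializations show that this operation sends $(\alpha+\eta\omega_P)$-psh functions to $(\alpha+C\eta\omega)$-psh functions, with $C$ depending only on $P$. It increases the function, so integrability is preserved.
\end{proof}

\subsection{Removing the loss of positivity}

We first compare masses on nearby fibers with masses on $X$. The use of envelopes and contact sets is inspired by Witt Nystr\"om \cite{WN2}. A mass comparison serves the same purpose in \cite{QZZ}.

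\begin{lem}\label{mass}
Assume that $\VV=\VV(\alpha)>0$, and let $\delta>0$. Some $u\in\PSH(\alpha+\delta\omega)$ with analytic singularities has mass at least $\VV/21$ on $X$.
\end{lem}

\begin{proof}
Put $\vartheta=\alpha+\delta\omega/2$. By (A) and (C) there is a strict $v\in\PSH(\vartheta)$, $v\leq0$, with analytic singularities and with mass at least $\VV/2$ on general fibers. Here we use that the mass of such a function is constant on general fibers. Let $Z$ be its set of poles, and fix $\eta_0>0$ such that $v'=(1+\eta_0)v$ is $\vartheta$-psh.

Fix $a>0$ and put $g_\eps=a\log(|t|^2+\eps)$. Over a fixed disc slightly larger than $\Delta$, let $V$ and $U_\eps$ be the largest $\vartheta$-psh functions below $0$ and below $g_\eps$ respectively. Then $V\geq v$ and
\[
V+g_\eps\leq U_\eps,\qquad U_\eps\downarrow V+a\log|t|^2\quad\text{as }\eps\downarrow0 .
\]
The limit is as stated because $\lim U_\eps-a\log|t|^2$ is nonpositive and $\vartheta$-psh off $X$, and so extends across $X$.

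Let $K_\eps=\{U_\eps=g_\eps\}$. The form $\vartheta+dd^cg_\eps$ is semipositive at the points of $K_\eps$, and off $Z$ we have
\begin{equation}\label{contact}
(\vartheta+dd^cU_\eps)^{n+1}\leq\mathbf 1_{K_\eps}\big(\vartheta^{n+1}+(n+1)\vartheta^n\wedge dd^cg_\eps\big).
\end{equation}
Indeed, the left side vanishes off $K_\eps$ by balayage. Near $K_\eps$, add $\eta\omega$ to $\vartheta$, apply the inequality for the Monge--Amp\`ere measure of $\max(U_\eps,g_\eps)=g_\eps$, and let $\eta\to0$.

For $0<r,\eta<1$, consider on $\{|t|<r\}\setminus Z$ the function
\[
v_\eta=(1-\eta)V+\eta v'+a\big(|t/r|^2+\log r^2-2\big).
\]
The set $\{U_\eps<v_\eta\}$ is relatively compact there, because $U_\eps\geq V+g_\eps$ and $v'-V\leq\eta_0v$. As $\eps\downarrow0$ and then $\eta\downarrow0$, these sets increase and cover $\{|t|<r/3\}\setminus Z$. Also
\[
(\vartheta+dd^cv_\eta)^{n+1}\geq(n+1)a(1-\eta)^n(\vartheta+dd^cV)^n\wedge dd^c|t/r|^2 .
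\]
By the comparison principle and (C), the integral of the left side of \eqref{contact} over $\{|t|<r\}\setminus Z$ has lower limit at least $(n+1)a\VV/18$ as $\eps\to0$.

The term $\vartheta^{n+1}$ contributes $O(r^2)$. The function $m_\eps(t)=\int_{K_\eps\cap\XX_t}\vartheta^n$ is nonnegative and uniformly bounded. Letting $r\to0$, we get
\[
\liminf_{\eps\to0}\int_\Delta m_\eps(t)\,dd^c\log(|t|^2+\eps)\geq\VV/18 .
\]
Hence there is $\Lambda$, independent of $a$, such that for all small $\eps$ some $t$ with $|t|\leq\Lambda\sqrt\eps$ satisfies $m_\eps(t)\geq\VV/20$.

Apply this with $a=1/j$ and some $\eps_j\leq j^{-4}$, obtaining a point $t_j$. Put $r_j=j\sqrt{\eps_j}/10$ and $u_j=U_{\eps_j}-g_{\eps_j}(t_j)$. Then $r_j\to0$, $t_j/r_j\to0$, and $u_j\leq1$ on $\{|t|\leq10r_j\}$. On $\XX_{t_j}$ we have $u_j\leq0$ and $\int_{\{u_j=0\}}\vartheta^n\geq\VV/20$.

Define on $X$
\[
u_\infty(x)=\sup\{\limsup u_j(x_j):\ x_j\in\XX_{t_j},\ x_j\to x\}.
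\]
This function is $\vartheta$-psh and nonpositive, and it vanishes on the cluster set of the zero sets just considered. By (C), its mass is at least $\VV/20$.

Fix $p>4C_0/\delta$. Apply Lemma \ref{reg} to $pu_j$ with $r=r_j$, and divide by $p$. This gives $u_j'\geq u_j$ in $\PSH(\vartheta+\delta\omega/4)$. By part (b) of that lemma, a subsequence of $e^{pu'_j}|_X$ converges uniformly to a function $e^{pu'}$. Since $t_j/r_j\to0$, we have $u'\geq u_\infty$, so $u'$ has mass at least $\VV/20$.

The convergence $u_j'\to u'$ is locally uniform where $u'$ is finite. Thus $u_j'$ has mass at least $\VV/21$ on $X$ for large $j$. We conclude by (A) and (C).
\end{proof}

Put $dV=\omega^n\wedge dd^c|t|^2$.

\begin{prop}\label{unif}
Let $\varphi\in\PSH(\gamma)$ and $\theta=\kappa+\gamma$, and let $(\theta,\psi)$ be almost extendable. Assume that $e^{(1-c)\psi-\varphi}\in L^1(X)$ for some $0<c\leq1/8$. Then there are $\theta$-psh functions $\Psi$ on $\XX$ and $w\not\equiv-\infty$ on $X$ such that
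\[
\Psi|_X\geq(1-c)\psi+cw,\qquad\int_\XX e^{\Psi-\varphi}dV<\infty .
\]
\end{prop}

\begin{proof}
Let $\delta$ run through a sequence decreasing to $0$, and choose $\varphi_\delta\downarrow\varphi$ in $\PSH(\gamma+\delta\omega)$ as in (A). Put $\theta_\delta=\theta+\delta\omega$ and $\VV=\VV(\theta+2\delta\omega)>0$. Constants written $C$ do not depend on $\delta$.

Lemma \ref{mass} gives $u\in\PSH(\theta+3\delta\omega)$ with analytic singularities and with mass at least $\VV/21$ on $X$. Take a common model for $\psi$, $u|_X$ and $\varphi_\delta|_X$. The smooth part of $\theta+4\delta\omega+dd^c(u+\delta\rho)$ is a K\"ahler form on $S$ of volume at least $\VV/21$. By (E) there is a $(\theta+4\delta\omega)$-psh function $w_\delta=u+\delta\rho+O(1)$ on $X$, smooth off $D$, with $\sup w_\delta=0$ and
\[
(\theta+4\delta\omega+dd^cw_\delta)^n=V'e^{(1-c)\psi-\varphi_\delta}\omega^n,\qquad V'\geq\VV/C .
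\]
Put $b=(1-c)\psi+cw_\delta$ and $v=c^nV'$. Off $D$, the form $\theta_\delta+dd^cb$ is positive and
\begin{equation}\label{b}
(\theta_\delta+dd^cb)^n\geq v\,e^{b-\varphi_\delta}\omega^n .
\end{equation}

Let $\eta=c\delta/2$. By \eqref{att} there is $\Phi'\in\PSH(\theta+\eta\omega)$ with analytic singularities and $\Phi'|_X\geq\psi+\eta\rho$. The function $\Psi_0=(1-c)\Phi'+cu$ is tame and satisfies $\theta_\delta+dd^c\Psi_0\geq\delta\omega/2$. Also $b-\Psi_0\to-\infty$ along $D$, and after adding a constant we have $\Psi_0|_X\geq b$. Fix $0<\tau<1$ with $\tau\kappa\leq\delta\omega/2$. Then $\Psi_0$ is $\alpha$-psh for
\[
\alpha=\theta_\delta-\tau\kappa=(1-\tau)\theta_\delta+\tau(\gamma+\delta\omega).
\]

Put $\xi=\max(\varphi_\delta,-1/\delta)$. Let $M$ be the infimum of $\int_\XX e^{\Psi-\xi}dV$ over all tame $\Psi\in\PSH(\theta_\delta)$ with $\Psi|_X\geq b$. It is finite, since $\Psi_0$ competes. Given a competitor $\Psi$, consider the $\alpha$-psh function
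\[
\Phi=\max\big((1-\tau)\Psi+\tau\varphi_\delta-\tau\log v,\ \Psi_0-R\big).
\]
Apply Lemma \ref{solve} to it, with $W$ a point and with minorant $\Psi_0-R$. By \eqref{b}, the resulting $\phi\in\PSH(\theta_\delta)$ satisfies $\phi|_X\geq b$.

Regularize $\phi$ by (A), and take convex combinations with $\Psi_0$ whose weights tend to $0$. This produces competitors, and shows that $M\leq\int e^{\phi-\xi}dV$. H\"older's inequality and Lemma \ref{solve}(a) then give
\[
M\leq\VV^\tau\Big(\int_\XX e^{(\Phi-\xi)/(1-\tau)}dV\Big)^{1-\tau}.
\]
Let $R\to\infty$, use $\varphi_\delta\leq\xi$, and take the infimum over $\Psi$. We obtain $M\leq(\VV/v)^\tau M^{1-\tau}$, so $M\leq\VV/v\leq C$.

For each $\delta$ choose a competitor $\Psi_\delta$ with integral at most $C+1$. These functions are locally uniformly bounded above on $\XX$, and they dominate $(1-c)\psi+cw_\delta$ on $X$. Along a subsequence, $\Psi_\delta\to\Psi$ and $w_\delta\to w$ in $L^1_{loc}$ and almost everywhere. Since $\Psi\geq\limsup\Psi_\delta$ at every point, the lower bound on $X$ passes to the limit. Fatou's lemma gives the integrability.
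\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{key}]
Assume $s\neq0$. Write $h_j$ as $e^{-\varphi_j}$ times a smooth metric of curvature $\gamma_j$. Using the smooth metrics, put
\[
\varphi=\tfrac1m\sum\varphi_j,\qquad\theta=\kappa+\tfrac1m\sum\gamma_j,\qquad\psi=\tfrac1m\log|s|^2 .
\]
We may assume that $\psi\leq0$.

\medskip
\noindent\textbf{Factorization.}
Take a model resolving $s$ and the ideals $\mathfrak a_j=\II(p\varphi_j|_X)$. For each component $E$ of $D$, choose integers $n_{j,E}$ with sum $\ord_E(s)$, each at least the $j$-th term in \eqref{cond}. Choose model functions $g_j$ with these coefficients and with $\sum g_j=m\psi$. By (A),
\[
n_{j,E}+(1-\tfrac1p)(k_E+1)>\nu_E(h_j)\geq\tfrac1p\ord_E(\mathfrak a_j).
\]
This means that $e^{g_j}|\mathfrak a_j|^{-2/p}\in L^{p/(p-1)}(X)$. Since $|\mathfrak a_j|^{2/p}e^{-\varphi_j}\in L^p(X)$, H\"older's inequality gives
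\begin{equation}\label{fact}
e^{g_j-\varphi_j}\in L^1(X)\quad(1\leq j\leq m),\qquad\text{and hence}\qquad e^{\psi-\varphi}\in L^1(X).
\end{equation}

\noindent\textbf{Induction.}
For $k\geq0$ and $0\leq j\leq m$, define
\[
\alpha_{km+j}=N\omega+km\theta+\sum_{i\leq j}(\kappa+\gamma_i),\qquad f_{km+j}=N\rho+km\psi+\sum_{i\leq j}g_i .
\]
For a fixed large $N$, each $f_l$ is $\alpha_l$-psh on $X$. The function $\Phi=0$ shows that $(\alpha_0,f_0)$ is almost extendable. By \eqref{fact} and Proposition \ref{step2}, so is every $(\alpha_l,f_l)$. Take $l=km$, divide by $km$ and let $k\to\infty$. H\"older's inequality absorbs the term $N\rho/km$, so $(\theta,\psi)$ is almost extendable.

\medskip
\noindent\textbf{Extension.}
Apply (B) to $e^{\psi-\varphi}=|s|^2e^{-(m-1)\psi-\varphi}$. It shows that this function lies in $L^q(X)$ for some $q>1$. The $\theta$-psh functions $w\not\equiv-\infty$ on $X$ have uniformly bounded Lelong numbers. By Skoda's theorem there is thus $0<c\leq1/8$ with $e^{\psi-\varphi-mcw}\in L^1(X)$ for all of them. The case $w=\psi$ allows us to apply Proposition \ref{unif}.

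The function $(m-1)\Psi+\varphi$ defines a semipositively curved metric on $(m-1)K_\XX+\sum L_j$. By the choice of $c$, the section $s$ is square integrable for it. Theorem \ref{OT} gives an extension of $s$. Since $e^{\Psi-\varphi}$ is integrable, H\"older's inequality shows that the left side $Q$ of \eqref{est} is finite for this extension.

We finish with the iteration of Berndtsson and P\u aun \cite{BP}. By Montel's theorem, choose an extension $\tilde s$ minimizing $Q$. Let $Q_0$ be the right side of \eqref{est}. Theorem \ref{OT}, with the weight $\frac{m-1}{m}\log|\tilde s|^2+\varphi$, gives another extension $\tilde s'$. By H\"older's inequality,
\[
Q(\tilde s)\leq Q(\tilde s')\leq Q_0^{1/m}Q(\tilde s)^{1-1/m}.
\]
Hence $Q(\tilde s)\leq Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(L_j,h_j)=(L,h)$ and an integer $p\geq\max(2,2/\eps)$. If $\nu_E(h)<(k_E+1)/2$, the right side of \eqref{cond} is at most $0$. Otherwise $(k_E+1)/p\leq\eps\nu_E(h)$, and \eqref{cond} follows from $(*)$.
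\end{proof}

\section{Further extension results}

The same argument allows a different singular metric at each of the $m$ steps.

\begin{thm}\label{multi}
Let $\XX\to\Delta$ be a smooth K\"ahler family, and let $(L_j,h_j)_{1\leq j\leq m}$ satisfy (i) and (ii). Let $s\in H^0(X,mK_X+\sum L_j)$. Assume that for some $\eps>0$ and all divisors $E$ over $X$,
\[
\ord_E(s)+mk_E\geq\sum_{j=1}^m\fl{(1+\eps)\nu_E(h_j)}.
\]
Then $s$ has an extension to $\XX$ satisfying \eqref{est}.
\end{thm}

\begin{proof}
We may assume $\eps\leq1$. We verify \eqref{cond} for an integer $p\geq8m/\eps^2$. Write $A=k_E+1$ and $\nu_j=\nu_E(h_j)$. If all $\nu_j<A/2$, the right side of \eqref{cond} is at most $0$. If some $\nu_j\geq A/2$ and $A\geq4m/\eps$, then
\[
\sum\fl{(1+\eps)\nu_j}\geq\sum\nu_j+\eps A/2-m\geq\sum(\nu_j+A/p).
\]
If $A<4m/\eps$, then $A/p<\eps/2$, and $\fl{\nu_j+A/p}\leq\fl{(1+\eps)\nu_j}$ for each $j$. This is clear when $\nu_j\geq1/2$, and the left side is zero otherwise.
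\end{proof}

By (B) and compactness, there is $\eps>0$ such that
\[
\ord_E\big(\II(h_j|_X)\big)\geq\fl{(1+\eps)\nu_E(h_j)}-k_E\quad\text{for all $E$ and $j$.}
\]
This gives the following.

\begin{cor}
Every section of $mK_X+\sum L_j$ lying in the integral closure of $\prod_j\II(h_j|_X)$ extends to $\XX$ with the estimate \eqref{est}.
\end{cor}

This contains the theorems of \cite{Cl,Pa}, as well as \cite[Theorem 0.1]{BP} and the case of a disc in \cite[Theorem 1.1]{QZZ}. Products of multiplier ideals were used in \cite{CWW} to extend sections from divisors in projective manifolds.

In Theorem \ref{multi}, a mild singularity of one metric compensates for a worse singularity of another. For the bundles $mK_X+L$ with $m$ large, only conditions in codimension one survive.

\begin{cor}
Let $(L,h)$ satisfy (i) and (ii), let $\nu$ be the largest Lelong number of $h|_X$, and let $m>2\nu$. A section $s$ of $mK_X+L$ extends to $\XX$ as soon as $\ord_E(s)\geq\fl{\nu_E(h)}$ for all prime divisors $E\subset X$.
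\end{cor}

\begin{proof}
Take $L_1=L$ and the other bundles trivial. For exceptional $E$, Skoda's theorem gives $\nu_E(h)\leq\nu(k_E+1)\leq2\nu k_E$, so the condition is automatic for small $\eps$. Only finitely many $E\subset X$ have $\nu_E(h)\geq1/2$. Hence, for small $\eps$, the factor $1+\eps$ changes none of the remaining integer parts.
\end{proof}

\section{Comparison with the projective case}

For projective families, the factorization \eqref{fact} can be inserted directly into the induction of \cite{Pa,Cl}. Let $G_j$ be the divisor of $g_j$ on $S$. Choose a positive line bundle $A$ on $\XX$ and an effective divisor $B$ on $S$ with the following properties for $0\leq j<m$: the divisor $B_j=B+G_1+\dots+G_j$ is effective, and
\[
\mu^*(A+jK_X+L_1+\dots+L_j)-B_j
\]
is globally generated. Its generators give sections $s_i^{(j)}$ of $A+jK_X+L_1+\dots+L_j$ on $X$.

Theorem \ref{OT} extends the sections $s^k\otimes s_i^{(j)}$ successively. Let $\Phi_l$ be the logarithm of the sum of the squared norms of the extensions at level $l=km+j$, and let $\Phi_0=0$. By \eqref{fact} we get $\int e^{\Phi_l-\Phi_{l-1}-\varphi_l}dV\leq C$, where the index of $\varphi_l$ is read modulo $m$. H\"older's inequality gives $\int e^{\Phi_{km}/km-\varphi}dV\leq C$. A limit $\Psi$ of $\Phi_{km}/km$ then satisfies $\Psi|_X\geq\psi$ and replaces Proposition \ref{unif}.

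\medskip

Suppose now that $h|_X$ has analytic singularities, with divisor $N$ on a log resolution $S$. For small $\eps$, the pair $(S,(1+\eps)N-\fl N)$ is Kawamata log terminal. Therefore $(*)$ reduces to the single inequality
\[
\operatorname{div}(\mu^*s)\geq m(\fl N-K_{S/X}).
\]
In this case the projective statement amounts to running Claudon's argument on a birational model, in the spirit of Takayama \cite{Ta}.

The gain over \cite{BP} comes from the fact that $K_{S/X}-\fl N$ need not be relatively generated. Take the local weight $c\log|x^2-y^3|^2$ with $5/6\leq c<1$. The multiplier ideal is $(x,y)$, so \cite[Theorem 0.1]{BP} requires $s\in(x,y)^m$. The three exceptional curves have $(\nu_E,k_E)=(2c,1)$, $(3c,2)$ and $(6c,4)$, and only the last imposes a condition. Thus $(*)$ asks only that
\[
s\in(x^iy^j:\ 3i+2j\geq m).
\]
For $m=2$ this says $s(0)=0$. For large $m$ it is asymptotically $m^2/12$ conditions instead of $m^2/2$.

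\medskip

We close with the examples showing that $(*)$ is sharp. For $k=0$ the family is the classical degeneration of $\mathbb P^1\times\mathbb P^1$ to the Hirzebruch surface $\mathbb F_2$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $Q$ be the bundle of lines in $\OO\oplus\OO(-1)^{k+2}$ over $\mathbb P^1$. Let $H=\OO_Q(1)$, let $F$ be the class of a fiber, and put $G=H-F$. The homogeneous coordinates are sections $x_0,x_1$ of $F$, a section $u$ of $H$, and sections $y_0,\dots,y_{k+1}$ of $G$. Define
\[
\XX=\{x_0y_0+x_1y_1=tu\}\subset Q\times\Delta .
\]
This is a projective bundle over $\mathbb P^1\times\Delta$, hence a smooth projective family. Adjunction gives $K_\XX=-2H-kG$.

The $y_i$ generate the ideal in $\XX$ of a smooth rational curve $Z\subset X$, of codimension $k+1$ in $X$. We have $G\cdot Z=-1$, and the conormal bundle of $Z$ in $\XX$ is $\OO(1)^{k+2}$.

Put $a=\fl\nu$, and give $L=aG+2H$ the psh weight
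\[
a\log|y|^2+(\nu-a)\log(|x|^2|y|^2)+(2-\nu+a)\log(|u|^2+|x|^2|y|^2).
\]
Its singularities on $X$ are those of $\nu\log|I_Z|^2$. Let $E_0$ be the divisor obtained by blowing up $Z$ in $X$. Then $k_{E_0}=k$ and $\nu_{E_0}(h)=\nu$. Moreover $m(K_\XX+L)=eG$, where $e=m(a-k)\geq2$.

For $j<e$, the $j$-th symmetric power of the conormal bundle, twisted by $eG$, has no nonzero sections on $Z$. So every section of $eG$ on $\XX$ vanishes to order at least $e$ along $Z$, and so does its restriction to $X$.

Conversely, suppose that $\ord_{E_0}(s)\geq e$. Let $E$ be a divisor over $X$ and put $b=\ord_E(I_Z)$. There is nothing to check if $b=0$. If $b\geq1$, then $k_E+1\geq(k+1)b$, with equality only for $E=E_0$. When $(1+\eps)\nu<a+1$, this gives
\[
\fl{(1+\eps)\nu b}-k_E\leq(a+1)b-1-k_E\leq(a-k)b .
\]
Since $\ord_E(s)\geq eb$, condition $(*)$ holds, and $s$ extends by Theorem \ref{main}. This proves the equivalences.

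On $X$, the formula $v=y_0/x_1=-y_1/x_0$ defines a holomorphic section of $G-F$. The section $s=uv\,y_0^{e-2}$ of $eG$ has order $e-1$ along $Z$.

Suppose finally that $\nu=a$. Then $|s|_h^{2/m}=O(|I_Z|^{-2k-2/m})$, which is integrable. For $E\neq E_0$ we have $k_E\geq(k+1)b$. If $\eps a\leq1/2$, the right side of $(*)$ is therefore at most $(e-m/2)b\leq(e-1)b\leq\ord_E(s)$.
\end{proof}

For $\nu=k+1$, these metrics satisfy $\II(h^{c}|_X)=\OO_X$ for every $c<1$. So Claudon's conclusion that \emph{all} sections extend already fails for log canonical singularities.

\end{document}
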